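# Exact phase diagram of the repulsive Blume–Emery–Griffiths model in a magnetic field on a complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the canonical and microcanonical phase diagrams of the infinite-range Blume–Emery–Griffiths model, for every biquadratic coupling $K\le0$ and every magnetic field $H\neq0$. For $K\le-1$ there is no transition and the ensembles are equivalent. For $-1<K\le0$, each ensemble has exactly one first order line at each $H$, ending at exactly one critical point. The canonical critical lines are obtained in closed form. The microcanonical critical temperature never exceeds the canonical one, but the two critical lines can meet. They do so at exactly one value of $|H|$ if $K<2e^{-3/2}-\tfrac12$, and never otherwise. As $K\to-1$, the temperature width of the wings is asymptotic to $\frac{1-K}{1+K}e^{-4/(1+K)}$ in both ensembles.

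## I. Introduction

The Blume–Emery–Griffiths (BEG) model [1] is a spin-1 system with bilinear exchange, biquadratic exchange $K$ and a crystal field $\Delta$. A magnetic field $H$ unfolds its zero-field first order line into two surfaces, the wings, bounded by critical lines $\lambda_\pm$. Their mean-field structure for attractive $K$ was described in [1,2]. Repulsive $K$ brings new multicritical points [3].

On a complete graph the model is a standard example of ensemble inequivalence [4]. Most of that work is at $H=0$. Ellis, Otto and Touchette [5] treated $K=0$, rigorously in the canonical ensemble and partly numerically in the microcanonical one. Positive $K$ was studied in [6]. For negative $K$, Prasad *et al.* [7] located a fourth order point in each ensemble. At $K=-1$ the canonical model is the Curie–Weiss Widom–Rowlinson model, solved by Kissel and Külske [8].

The closest work is that of Mukherjee, Sadhu and Sumedha [9], who included the field. Solving the local criticality conditions graphically and numerically, they found that the wings narrow rapidly and disappear at $K=-1$, and that $\lambda_\pm$ depend on the ensemble for $K>-1$. Local conditions do not decide whether these critical points are globally stable, or whether other transitions exist.

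Here we settle both questions in both ensembles, for all $K\le0$ and $H\ne0$. We also find the canonical lines $\lambda_\pm$ explicitly, and the exact law for the vanishing of the wings. Finally, the inequivalence seen in [9] has an exception: below an explicit coupling, the critical lines of the two ensembles touch at a finite field. General discussions of inequivalence at critical points can be found in [10,11].

Section II defines the model and states the results. Sections III and IV treat the canonical and microcanonical ensembles, Section V compares them, and Section VI concludes. The elementary estimates are in the appendices.

## II. Model

The Hamiltonian is
$$\mathcal H=-\frac1{2N}\Big(\sum_iS_i\Big)^2-\frac K{2N}\Big(\sum_iS_i^2\Big)^2+\Delta\sum_iS_i^2-H\sum_iS_i,\qquad S_i\in\{0,\pm1\}.$$
By symmetry we take $H>0$. Put $L=-K\ge0$ and $\kappa=1+K$. Let $p_+,p_0,p_-$ be the fractions of the three spin values, and set
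$$m=p_+-p_-,\qquad q=p_++p_-,\qquad z=1-q,\qquad n=1/z.$$
The energy and entropy per spin are
$$e=-\tfrac12m^2-\tfrac K2q^2+\Delta q-Hm,\qquad \sigma=-\sum p_i\ln p_i.$$

As $N\to\infty$, the canonical equilibrium states are the minimizers of $F=e-T\sigma$. The microcanonical ones are the maximizers of $\sigma$ at fixed $e=\epsilon$ [5,12]. We consider positive temperatures, so $\epsilon$ lies strictly between the ground state energy and the energy of the uniform state.

An equilibrium state is *critical* if the second variation of its variational problem is degenerate. Noncritical states continue analytically in the parameters, by the implicit function theorem.

Write $m=qt$ with $t=\tanh u$, and let $C=\cosh u$, $S=\sinh u$. Then $\sigma=\sigma_0(q)+q\eta(u)$, where $\sigma_0(q)=-q\ln q-z\ln z$ and $\eta=\ln 2C-ut$. Also $d\sigma=-u\,dm+v\,dq$ with $v=\ln(2Cz/q)$. In either ensemble a stationary state satisfies
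$$m+H=Tu,\qquad \Delta=Kq+Tv. \tag{1}$$
The second derivative of $F$ in the direction $(dm,dq)=(r,1)$ is
$$F''(r)=TB(r)-r^2-K,\qquad B(r)=\frac{(1+r)^2}{4p_+}+\frac{(1-r)^2}{4p_-}+\frac1{p_0}=\frac{n+C^2(r-t)^2}{q}. \tag{2}$$

For a function of $u$, define $\dot\varphi=(C^2/u)\,d\varphi/du$, so that $\dot\eta=-1$. We shall use
$$a=\frac tu,\qquad b=-\dot a=\frac{SC-u}{u^3},\qquad c=\dot b,\qquad f=\dot c,\qquad \zeta=\frac{uS^2}{SC-u},$$
$$\omega=\frac ab,\qquad \chi=C\omega,\qquad \mu=\frac{C^2b}{c}=\frac{u^2}{2\zeta-3},\qquad \gamma=\frac{\chi^2}{\mu},\qquad W=\omega-\frac u{SC}.$$
Appendix A shows that $\gamma\le9/10$ and $W\le1/2$. Writing $r=t+\omega X/u$, we therefore have
$$aqB(r)-r^2+1=C^{-2}+an+a\omega X(X-2)\ \ge\ a(n-W)>a/2. \tag{3}$$
By (1), a stationary state with $m>0$ has $T>aq$.

Let $\theta$ denote the temperature $T$ in the canonical ensemble, and the equilibrium entropy $s\in(0,\ln3)$ in the microcanonical ensemble.

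**Theorem 1.** *Let $H>0$.*

*(a) If $K\le-1$, the equilibrium state is always unique and noncritical, and the two ensembles have the same equilibrium states.*

*(b) If $-1<K\le0$, each ensemble has a continuous, strictly decreasing function $\theta_c(H)$ with the following properties.*

- *For each $\theta<\theta_c$ there is exactly one $\Delta$ with more than one equilibrium state. There are then exactly two, both noncritical.*
- *For $\theta=\theta_c$ the state is unique for all $\Delta$, and critical for exactly one value $\Delta_c$.*
- *At all other parameters the state is unique and noncritical.*

*As $H\to\infty$, the critical point satisfies $T_c\to\kappa/4$ and $\Delta_c-H\to\kappa/2$. The canonical critical line is given by Eq. (7) below.*

**Theorem 2.** *For $-1<K\le0$ and $H>0$, the critical temperatures satisfy $T_c^{\rm mic}(H)\le T_c^{\rm can}(H)$. Let $K_a=2e^{-3/2}-\frac12\approx-0.0537$. If $K\ge K_a$, the inequality is always strict. If $K<K_a$, equality holds at exactly one $H$, and there the two critical points coincide.*

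**Theorem 3.** *In both ensembles, as $K\downarrow-1$, the wing width $T_w=T_c(0^+)-T_c(\infty)$ satisfies*
$$T_w=\frac{1-K}{1+K}\,e^{-4/(1+K)}\Big[1+O\big(\kappa^{-4}e^{-4/\kappa}\big)\Big].$$

## III. Canonical ensemble

At fixed $q$, $F$ is a Curie–Weiss free energy in $m$ (compare [8]). It is minimized at the unique positive root of $m+H=Tu$. Call the minimum $G(q)$. Its slope diverges at $q=0,1$, so its minimizers are interior.

Put $\xi=q/T$ and $D=1-\xi/C^2$. Since $\xi<u/t<C^2$, we have $D>0$ and
$$G''=\min_rF''(r)=\frac T{qz}+L-\frac{t^2}D. \tag{4}$$
The minimum is attained at $r=t/D$.

### A. Strong repulsion

By (3), $G''>a/2-\kappa$. For $K\le-1$ the minimizer is thus unique and noncritical. Its energy is analytic in $T$ with positive derivative, and sweeps the whole energy range. At that energy it is the only maximizer of $\sigma$, since any other would also minimize $F$. This proves Theorem 1(a).

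### B. The first order surface

Let $-1<K\le0$ and $\tau=T/z$. Rearranging (4) shows that $G''<0$ exactly when $q>T$ and $m<m_s$, where
$$m_s^2=\frac{(q-T)(\tau+Lq)}{\tau+L},\qquad q^2-m_s^2=\frac{T(\tau-\kappa q)}{\tau+L}. \tag{5}$$
The function $T\operatorname{artanh}(m/q)-m$ increases with $m$ wherever it is positive. Hence $G''<0$ exactly when $q>T$ and
$$H<h(q,T):=T\operatorname{artanh}(m_s/q)-m_s,$$
with $h=\infty$ if $\tau\le\kappa q$. For $T<1$, $h$ vanishes at $q=T$ and is negative at $q=1$. It is infinite somewhere exactly when $T\le\kappa/4$.

On the curve $m=m_s$, the Hessian of $F$ has the null vector $(r,1)$ with $r=(\tau+Lq)/m_s>0$. At fixed $T$ this gives $r\,dh=d\Delta$, with $\Delta$ defined by (1). Differentiating $\Delta$ with the help of (5), we get
$$2r(\tau+L)(\tau-\kappa q)\,\partial_qh=\mathcal N(\tau)-\kappa L(3\tau+2L)z, \tag{6}$$
$$\mathcal N(\tau)=\kappa(\tau^2+4L\tau+2L^2)-\tau(2\tau+L)(\tau+2L).$$
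After multiplication by $\tau$, the right side of (6) becomes
$$-2\tau^4+(1-6L)\tau^3+L(4-6L)\tau^2+\kappa L(2L-3T)\tau-2\kappa L^2T.$$
By Descartes' rule, this has at most two positive roots and is positive on at most one interval.

So, as $q$ grows from $T$, $h$ decreases, increases and decreases again, where the first two stages may be absent. Consequently $\{q:h>H\}$ is an interval. The only possible stationary point with $0<h<\infty$ is the global maximum.

Let $H_c(T)=\sup_qh$, with $H_c=0$ for $T\ge1$. There are three cases.

- If $H<H_c$, then $G''$ is negative on one interval and vanishes only at its ends. Hence $G$ has exactly one double tangent, with two noncritical contact points.
- If $H=H_c$, then $G$ is convex and $G''$ has one zero.
- If $H>H_c$, then $G''>0$.

Since $\Delta$ only adds a linear term to $G$, these are the three cases of Theorem 1(b).

It remains to invert $H_c$. At fixed $q$ and $H$,
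$$\xi T\,\partial_TG''=\frac1z-\frac{\xi}{C^2D^2}\Big[\frac{2tu(\xi-1)}D-\xi t^2\Big].$$
For $1<\xi\le u/t$, the subtracted term increases with $\xi$ wherever it is positive. At $\xi=u/t$ it equals $\gamma<1$. So $\partial_TG''>0$ at a critical point, and slightly lowering $T$ raises $H_c$.

The function $H_c$ is continuous for $T>\kappa/4$ and diverges as $T\downarrow\kappa/4$. It is therefore strictly decreasing where positive, and its inverse is $T_c^{\rm can}(H)$.

### C. The critical lines

The zero of (6) is linear in $z$ at fixed $\tau$. With a parameter $x$ and $j=1+Kx$, the solution is
$$\boxed{\begin{gathered}\tau=\frac{j+K}2,\qquad z=\frac12+\frac{xj(j-3K)}{2\kappa(3j-K)},\qquad T=\tau z,\qquad r=\sqrt{\frac j{1-x}},\qquad m=\frac{\tau-Kq}r,\\ H=T\operatorname{artanh}\frac mq-m,\qquad \Delta=Kq+T\ln\frac{2z}{\sqrt{q^2-m^2}}.\end{gathered}} \tag{7}$$
Indeed, with $Q=\tau(\tau+L+1)/[\kappa(3\tau+2L)]$, substitution gives
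$$\tau+Lq=jQ,\qquad q-T=(1-x)(\tau+L)Q,\qquad \tau-\kappa q=\frac{x\tau(\tau+L)}{3\tau+2L}.$$
These identities give $r$ and $m$. They also show that the admissible range is $0<x<1$, $\tau>0$. The limit $x\to0$ gives $H\to\infty$, $T\to\kappa/4$ and $\Delta-H\to\kappa/2$.

For $L>0$ the cubic $\mathcal N$ has three real roots, because $\mathcal N(-2L/3)<0<\mathcal N(0)$. Thus $T\propto\tau\mathcal N/(3\tau+2L)$ is strictly log-concave in $x$. For $L=0$ it is linear. The maximum of $h$ is the root with larger $\tau$, so $\lambda_+$ is an interval $0<x<x_0$ on which $T_x>0$, and $H(x_0)=0$.

Along (7),
$$\frac{dH}{dT}=\partial_Th=u-\frac{\tau+L+1}{2rx(\tau+L)},$$
and hence
$$\Big(\frac HT\Big)_x=-\frac{T_x}T\,\frac{(1-x)\tau(\tau+L+1)}{2\kappa rxz(\tau+L)}. \tag{8}$$

For $L<1/2$, at $x=1$ we have $H=m=0$ and $T_x=5(L^2-L+\frac3{20})/[\kappa(3-2L)^2]$. Put $K_*=10^{-1/2}-\frac12$, the fourth order point of [7].

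If $K\ge K_*$, then (8) gives $x_0=1$, and the wing ends at the tricritical point. If $K<K_*$, then $T_x$ changes sign before the end of the admissible range. The wing then ends at a bicritical end point with $m>0$.

At that end point $T=aq$ and $r=t+\omega/u$. The vanishing of the third derivative of $\sigma$ along $(r,1)$ reads $(q/z)^2=1-\gamma$. Together with (3), this locates the point explicitly:
$$n=1+\sqrt{1-\gamma},\qquad T=a(1-1/n),\qquad \kappa=C^{-2}+a(n-\omega). \tag{9}$$

## IV. Microcanonical ensemble

### A. Reduction to one variable

Let $-1<K\le0$. The energy is strictly concave along the three edge directions of the simplex, so its local minima are vertices. The entropy has only one local maximum. The microcanonical states of entropy $s$ are therefore exactly the minimizers of $e$ on $\{\sigma\ge s\}$. They have $\sigma=s$, and their energy increases with $s$.

These minimizers are interior. From a point on an edge, one can move along the edge so that the energy falls and the entropy loss is at most proportional to that fall. A weight $\delta$ on the missing spin value then restores entropy $\delta\ln(1/\delta)$ at energy cost $O(\delta)$. Reflection gives $m\ge0$, and then (1) gives $m>0$ and $T=d\epsilon/ds>0$.

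Let $M(q)=\max\{m:\sigma(m,q)\ge s\}$, a concave function. We must minimize $U(q)+\Delta q$, where
$$U=-A-\tfrac K2q^2,\qquad A=\tfrac12M^2+HM.$$
For $s>\ln2$, the graph of $M$ is one analytic arc. For $s\le\ln2$, it consists of two arcs joined by a flat piece $M=q$, on which $\sigma_0(q)\ge s$.

On an arc, the slope is $\rho=M'=v/u$, and $M''=-B(\rho)/u$. Moreover
$$U''=F''(\rho)=-M''\,(H-\tilde h),\qquad \tilde h(q,s)=\frac{u(\rho^2+K)}{B(\rho)}-M. \tag{10}$$
A critical state is a global minimizer with $U''=0$, and so also has $U'''=0$.

Put
$$\nu=v-ut=\eta+\ln(z/q),\qquad X=\frac\nu\omega,\qquad V=C\nu,\qquad g=\frac{c\nu^2}{bn}=\frac{V^2}{\mu n}=\frac{\gamma X^2}n,\qquad \psi=\frac{fb}{c^2}.$$
Starting from $\hat a=1/u$, define $\hat b,\hat c,\hat f,\hat g$ in the same way as $b,c,f,g$. Explicitly,
$$\hat b=\frac{C^2}{u^3},\qquad \hat c=\frac{C^4(2ut-3)}{u^5},\qquad \hat f=\frac{C^6(2u^2+6u^2t^2-20ut+15)}{u^7}.$$
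Since $\zeta>ut$, we have $\hat g\le g$.

Along an arc, $q\,d/dq$ sends $\varphi(u)$ to $\nu\dot\varphi$, $\nu$ to $-\nu-n$, and $n$ to $n(n-1)$. Repeated application gives
$$\begin{aligned}
(\tfrac12M^2)''&=t^2+2a\nu-b\nu^2-an,\\
q(\tfrac12M^2)'''&=-\Phi,\qquad \Phi:=an(n+1)-(3-g)b\nu n,\\
q^2(\tfrac12M^2)''''&=4\Phi+bn^2(6g-3-\psi g^2)+4b\nu n(n+1)-2an(n^2+n+1),\\
qM''&=-\hat b\nu^2-\hat an,\\
q^2M'''&=\hat b\nu n(3-\hat g)+3\hat b\nu^2+\hat an(2-n),\\
q^3M''''&=\hat bn^2(6\hat g-3)-\hat f\nu^4+\hat b\nu n(8\hat g+4n-20)-12\hat b\nu^2-2\hat an(n^2-3n+3).
\end{aligned} \tag{11}$$
In particular, $U'''=0$ means $\Phi=HqM'''$.

### B. Critical states

Let $\mathcal I$ be the set of interior states with $m>0$, $\rho\ge1$, $g\le1$ and $\Phi\ge0$.

**Lemma 1.** *On $\mathcal I$ we have $g<3/4$, $X<2$ and $M'''>0$. Moreover $A''''<0$ at the field $H_v=\Phi/(qM''')$.*

*Proof.* Appendix B shows that $g<3/4$, that $g>1/2$ implies $u<1.7$, and that
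$$E:=6g-3-\psi g^2+2\omega\frac{3g-1}{3-g}<0. \tag{12}$$
The condition $\rho\ge1$ means $p_0\ge p_+$. It gives $n\le2+e^{-2u}<3$ and $\nu\ge u(1-t)$.

Now $\Phi\ge0$ reads $(3-g)X\le n+1$, so $X<2$. Also $2\hat b\nu/\hat a\ge1/u>n-2$, so $M'''>0$.

Next we eliminate $b\nu n$ from the third line of (11) in favor of $\Phi$, and use $(n+1)^2\ge4n$. At $H=H_v$ this gives
$$q^2A''''\le bn^2E+\Phi\Big[\frac43(2-n)+\frac{qM''''}{M'''}\Big].$$
The bracket multiplied by $q^2M'''$ equals
$$\big[\hat bn^2(6\hat g-3)-\hat f\nu^4\big]+\hat b\nu n\Big[\frac{(16+4n)\hat g}3-12\Big]-4(n+1)\hat b\nu^2-\frac23\hat an(n^2-n+1).$$
The last three terms are negative. For the first, note that the polynomial factor in $\hat f$ is at least $8(ut)^2-20ut+15\ge5/2$. This settles the case $\hat g\le1/2$.

If $\hat g>1/2$, then $3/2<ut<1.7$. Hence $\hat f\hat b/\hat c^2>3$, and the first term is at most $-3\hat bn^2(1-\hat g)^2$. ∎

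**Lemma 2.** *Every critical state lies in $\mathcal I$ and has $\Phi>0$.*

*Proof.* A critical state has $TB(\rho)=\rho^2+K$. If $\rho\le0$, then $qB>C^2\rho^2$, so $T<q/C^2<aq$. This contradicts $H>0$.

Exchanging $p_+$ and $p_0$ preserves $\sigma$. It changes $e$ by
$$T(p_0-p_+)\ln(p_0/p_+)-\tfrac\kappa2(p_0-p_+)^2,$$
which must be nonnegative. The logarithmic mean exceeds the harmonic mean, so for $\rho\neq1$,
$$\kappa\le T(1/p_++1/p_0). \tag{13}$$
If $0<\rho<1$, then (2) and (13) give $\rho^2+K=TB>\kappa\rho^2$. This is impossible for $K\le0$.

Thus $\rho\ge1$, and Appendix C excludes $g\ge1$. The proof that $M'''>0$ used only $\rho\ge1$ and $g\le1$, so $\Phi=HqM'''>0$. ∎

**Lemma 3.** *For fixed $K$ and $s$, there is at most one critical state among all $H>0$ and all $\Delta$. There is none if $s\le\ln2$.*

*Proof.* Follow the arc from a critical state in the direction of increasing $q$, as long as $\rho\ge1$. In $\mathcal I$ we have $H_v'=-A''''/M'''>0$. The arc therefore cannot leave $\mathcal I$ through $\Phi=0$. By Lemma 1 it cannot leave through $g=1$.

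The coupling at which a point of the arc has $U''=U'''=0$ is
$$K_v=-(\tfrac12M^2)''-H_vM''.$$
Its derivative is $-H_v'M''>0$. Hence $K_v$ takes the value $K$ only once.

Now let $s\le\ln2$. The arc never reaches $\rho=1$, since $p_0=p_+\ge p_->0$ implies $\sigma>\ln2$. It thus stays in $\mathcal I$ while $u\to\infty$.

But $X<2$ then gives $\ln(z/q)=\nu-\eta=O(u^2e^{-2u})$. Therefore $\sigma=\ln2+q\eta-O(u^4e^{-4u})>\ln2$ for large $u$, a contradiction. ∎

### C. The first order surface

The next step adapts the classical observation that the branches of a medial axis end at curvature extrema [13].

Suppose that $q_1<q_2$ lie on one arc and minimize $U+\Delta q$ for the same $\Delta$. Call $[q_1,q_2]$ a tie interval, and let $H^*$ be the maximum of $\tilde h$ on it.

We have $H^*>H$. Otherwise $U$ would be linear on the interval and all its points would be critical, contrary to Lemma 3.

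Raising the field to $H^*$ adds the convex function $-(H^*-H)M$ to $U$. The points $q_1,q_2$ therefore keep global supporting lines, while $U$ becomes convex between them. Every tangent in between is then a global supporting line. The maximizer of $\tilde h$ is thus a critical state at field $H^*$. It is interior, because $\tilde h\le H$ at $q_1$ and $q_2$.

So *each tie interval within an arc contains a critical state belonging to a larger field.*

If $s\le\ln2$, Lemma 3 forbids such intervals. The flat piece contains no minimizer, so it lies under exactly one double tangent. This tangent has exactly two contact points, both noncritical.

If $s>\ln2$, let $H_c(s)=\sup_q\tilde h$. By (10), $U$ is nonconvex exactly when $H<H_c$. Two tie intervals with disjoint interiors would give two critical states. So there is exactly one double tangent, with two contact points. For the same reason, a critical state occurs only at $H=H_c$, and it does occur there when $H_c>0$.

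The function $\tilde h$ extends continuously by zero to the ends of the arc, so $H_c$ is continuous. Since $B(\rho)\ge\rho^2$, we have $\tilde h\le u$, and $H_c\to0$ as $s\to\ln3$. At $\rho=1$ we have $\tilde h=\kappa up_+/2-m$, so $H_c\to\infty$ as $s\downarrow\ln2$.

At fixed $q$, $q\partial_s\eta=q\partial_s\nu=1$. Then (11) gives
$$q\,\partial_s(\tfrac12M^2)''=bn(g-1),\qquad q^2\partial_sM''=\hat bn(\hat g-1)-2\hat b\nu.$$
Both are negative at a critical state, so slightly lowering $s$ raises $H_c$. Thus $H_c$ is strictly decreasing where positive. Its inverse is $s_c(H)$.

Finally, $T=(\rho^2+K)/B\le1$ at the critical state, so $u\to\infty$ as $H\to\infty$. Then $X<2$ gives $\rho\to1$, $n\to2$ and $B\to4$. Hence $T_c\to\kappa/4$ and $\Delta_c-H\to\kappa/2$. This completes the proof of Theorem 1.

## V. Ensemble inequivalence

### A. Contact of the critical lines

A microcanonical critical state satisfies (1) and has $G''\le F''(\rho)=0$. Section III then gives $T_c^{\rm mic}\le T_c^{\rm can}$. Equality forces the state to be the canonical critical state, with $r=\rho$.

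Conversely, a canonical equilibrium state is a microcanonical one. If it is critical with $r=\rho$, it is critical in both ensembles. The contacts are therefore exactly the zeros, along (7), of
$$\Psi=v-ur.$$
This is the rate at which the entropy changes along the critical mode.

Since $(r,1)$ is a null vector, $T(dv-r\,du)=-(r\,dm+K\,dq)$. We also have $rm+Kq=\tau$ and $r_x=\kappa/[2r(1-x)^2]$. Together these give
$$\Psi_x=\frac{L/2-Hr_x}T=-r_x\Theta,\qquad \Theta=\frac{H-H_0}T,\qquad H_0=\frac{Lr(1-x)^2}\kappa.$$
Moreover $\Psi(0^+)=0$. For $K=0$ it follows at once that $\Psi<0$.

For $K<0$, Eq. (8) gives
$$\Theta_x=-\frac{H_0}T\Big[\frac{T_x}T\Big(\frac Z{2x}-1\Big)-\frac3{2(1-x)}-\frac L{2j}\Big],\qquad Z=\frac{\tau^2(\tau+L+1)}{L(2\tau+L)(\tau+L)}.$$
On the wing, $T_x/T$ is positive and decreasing, and $Z$ is decreasing. The two subtracted terms are positive and increasing. So the bracket changes sign at most once, from positive to negative.

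Thus $\Theta$ decreases from $+\infty$ and may then increase. Since $\Theta(x_0)\le0$, it changes sign at most once. It follows that $\Psi$ first decreases from zero and may then increase. Hence $\Psi$ has one zero in $(0,x_0)$ if $\Psi(x_0)>0$, and none otherwise.

If $K\ge K_*$, then $x_0=1$, where $q=T=(1+2K)/(3+2K)$ and $ur\to3/2$. This gives
$$\Psi(x_0)=\ln\frac4{1+2K}-\frac32,$$
which is positive exactly when $K<K_a$.

If $K<K_*$, Eq. (9) gives $\Psi(x_0)=\eta-\frac12\ln(1-\gamma)-\omega$. This is positive by Appendix A. Since $K_*<K_a$, Theorem 2 follows.

The theorem explains why the two tricritical points tabulated in [9] at $K=-0.05$ agree to four digits. They coincide at $K=K_a$.

### B. Width of the wings

By (3), every critical state has $\kappa>a/2$. So $u\to\infty$ as $K\downarrow-1$.

At the end $H\to0$ of the wing, $T=aq$, and $\kappa$ equals the middle expression in (3). Hence
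$$T-\frac\kappa4=\frac{a\omega X(2-X)-C^{-2}}4-\frac{a(2-n)^2}{4n}.$$
Canonically, $X=1$ and $n$ is given by (9). Microcanonically, $\Phi=0$, so $(3-g)X=n+1$ with $X<2$.

For large $u$ we have $\omega=O(u^2e^{-2u})$ and $\gamma=O(u^3e^{-2u})$. In both ensembles, $X-1$ and $n-2$ are therefore $O(u^3e^{-2u})$. This yields
$$u=\frac2\kappa+O(u^4e^{-2u}),\qquad T_w=(u-1)e^{-2u}\big[1+O(u^4e^{-2u})\big],$$
which proves Theorem 3.

At $K=-0.7$ the formula gives $9.2\times10^{-6}$. The canonical and microcanonical values reported in [9] are $9.0\times10^{-6}$ and $9.2\times10^{-6}$.

## VI. Conclusion

In a nonzero field, the repulsive BEG model has a transition exactly when $K>-1$. Each ensemble then has a single wing for each sign of $H$, with no triple points or additional critical lines. The wings vanish with an essential singularity at $K=-1$. Their critical lines differ between the ensembles except where the critical mode carries no entropy, which happens once per wing for $K<K_a$.

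We have not treated attractive $K$, negative temperatures, or the interior of the plane $H=0$. The tie interval argument of Sec. IV C does not use the sign of $K$, and may be useful in the attractive case.

## Appendix A: The auxiliary functions

With $y=u^2$,
$$b=\sum_{k\ge0}\frac{4^{k+1}y^k}{(2k+3)!},\qquad \mu=\frac b{2b_y},\qquad \chi=\frac{S/u}b,\qquad \zeta=\frac{S^2/u^2}b.$$
A quotient of power series with positive coefficients is monotone if the quotient of the coefficients is monotone [14]. This rule shows that:

- $\mu$ increases from $5/2$, and $\zeta$ increases from $3/2$;
- $\chi$ decreases from $3/2$, and $b_{yy}/b_y$ decreases;
- $\chi C=(SC/u)/b\ge3/2$.

In particular $\omega$ decreases, and $\gamma$ decreases from $9/10$.

Direct differentiation gives
$$\dot\omega=-1-\frac\gamma\omega,\qquad \Big(\frac u{SC}\Big)^{\!\cdot}=\frac1\zeta-2,\qquad \psi=2a\mu+2\mu\frac{b_{yy}}{b_y}.$$
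The first identity shows that $\eta-2\omega$ increases. The second gives $\eta\le u/(SC)$, so $C\eta$ decreases and $C\eta\le\ln2$.

The third gives $\psi\ge5a$. Since $b_{yy}/b_y>0.178$ at $u=1.7$, it also gives $\psi\ge5a+0.89$ for $u\le1.7$.

For $u\le1.8$ we have $\gamma/\omega=\chi C/\mu>0.57$ and $1/\zeta>0.46$. Thus $\dot W=1-\gamma/\omega-1/\zeta<0$, and $W$ decreases from $1/2$ on this range. For larger $u$, $W<\omega<1/2$.

Finally we show that $J:=\eta-\frac12\ln(1-\gamma)>\omega$. Both sides decrease, so for $u\le2.4$ it suffices to compare their values at opposite ends of each interval below.

| interval | 0–0.6 | 0.6–0.9 | 0.9–1.2 | 1.2–1.5 | 1.5–1.8 | 1.8–2.1 | 2.1–2.4 |
|---|---|---|---|---|---|---|---|
| $J\ge$ | 1.57 | 1.32 | 1.06 | 0.83 | 0.64 | 0.48 | 0.36 |
| $\omega\le$ | 1.50 | 1.25 | 1.02 | 0.79 | 0.59 | 0.42 | 0.30 |

For $u\ge2.4$ we have $\gamma/\omega>2\zeta-3>2.1$, so $J>\gamma/2>\omega$.

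## Appendix B: Bounds on $\mathcal I$

We first note that if $\nu>0$ and $g>1/2$, then $V>1>C\eta$. Since $\ln(n-1)=\eta-\nu$, this forces $n<2$.

On $\mathcal I$, the condition $\Phi\ge0$ is equivalent to
$$g(3-g)^2\le\gamma\,\frac{(n+1)^2}n. \tag{B1}$$
The left side increases on $[0,1]$. If $g>1/2$, then (B1) gives $\gamma>25/36$. Since $\gamma(1.7)<0.68$, this implies $u<1.7$. Three cases remain.

*Case 1: $g\le1/2$.* Here $\psi\ge5a\ge10\omega/3$, so
$$E\le\omega\Big[\frac{2(3g-1)}{3-g}-\frac{10}3g^2\Big]<0.$$

*Case 2: $g>1/2$ and $u\le1.2$.* Suppose that $g\ge3/4$.

If $n\ge1.58$, then $V>1.72$ and $\ln(n-1)\le(\ln2-V)/C<-0.56$. This gives $n<1.58$, a contradiction. If $n<1.58$, the right side of (B1) is below $3.792$ and the left side exceeds $3.796$. Hence $g<3/4$.

Now use $\psi\ge5a+0.89$, $a\ge(1+y/3)^{-1}$ and $b\ge\frac23(1+y/5)$. Inequality (12) follows from
$$5g^2-\frac{4(3g-1)}{3(1+y/5)}-\Big(1+\frac y3\Big)(6g-3-0.89g^2)>0.$$
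The left side is concave in $y$. At $y=0$ it equals $5.89g^2-10g+13/3$. At $y=1.44$ it exceeds $6.31g^2-11.99g+5.47$. Both are positive on $[1/2,3/4]$.

*Case 3: $g>1/2$ and $1.2\le u<1.7$.* Now $\gamma<0.792$, so (B1) gives $g<2/3$. With $a>0.55$ and $b>0.887$, we obtain
$$E<-3.53+7.61g-3.64g^2<0.$$

## Appendix C: No critical state has $g\ge1$

Suppose that a critical state has $\rho\ge1$ and $g\ge1$. Then $n<2$ and $V>1$. Also $\rho>1$, because $\rho=1$ would give $V=ue^{-u}<1$.

*Step 1: $\Phi>0$.* Otherwise $\hat g\le g<3$, and (11) gives $M'''>0$. This contradicts $\Phi=HqM'''$.

*Step 2: $X<2$.* Substituting $\kappa=TB-\rho^2+1$ in (13) gives
$$T(B-1/p_+-1/p_0)\le\rho^2-1.$$
The factor multiplying $T$ is positive, so we may replace $T$ by the smaller number $aq$. By (3), the result is $\omega X(2-X)>u/(SC)-e^{-2u}>0$.

*Step 3: $u<1.8$.* At fixed $n$, the function $\Phi/a=\gamma X^3-3Xn+n(n+1)$ increases with $X$ while $g\ge1$. So Steps 1 and 2 require $8\gamma>n(5-n)$.

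For $u\ge1.8$, however, $8\gamma<5.19$ and $n>1+e^{\eta-2\omega}>1.49$. Then $n(5-n)>5.22$, a contradiction.

*Step 4: an upper bound on $q$.* Let $u\in[u_i,u_{i+1}]$, with the nodes $u_i$ and the numbers $q_i,q_i'$ of Table I. A subscript $i$ on a function of $u$ denotes its value at $u_i$. Define
$$n_i=\frac1{1-q_i},\qquad V_i=C_{i+1}\Big[\eta_{i+1}+\ln\frac{1-q_i}{q_i}\Big],$$
$$\delta_1=3V_i-\frac{V_i^3}{\mu_in_i}-\chi_i(n_i+1),\qquad \delta_2=\sigma_0(q_i')-\sigma_0(q_i)-q_i\eta_i,\qquad \delta_3=n_i\Big(1-\frac{q_i}{q_i'}\Big)^2-W_i.$$
In every row the three $\delta$'s are positive. In addition, $\chi_in_i<2<V_i$ and $1-q_i/q_i'>2/5$.

**Table I.** Values of the elementary functions above. The last three columns are lower bounds.

| $u_i$ | $\chi_i$ | $\mu_i$ | $\eta_i$ | $W_i$ | $q_i$ | $q_i'$ | $10^3\delta_1$ | $10^3\delta_2$ | $10^3\delta_3$ |
|---|---|---|---|---|---|---|---|---|---|
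| 0 | 1.5000 | 2.5000 | .6931 | .5000 | .216 | .59 | 22 | 5 | 12 |
| 0.4 | 1.4918 | 2.5039 | .6191 | .4792 | .226 | .59 | 16 | 2 | 12 |
| 0.6 | 1.4813 | 2.5090 | .5411 | .4545 | .236 | .59 | 20 | 2 | 16 |
| 0.75 | 1.4701 | 2.5144 | .4751 | .4310 | .247 | .58 | 11 | 3 | 6 |
| 0.9 | 1.4560 | 2.5214 | .4083 | .4042 | .258 | .58 | 55 | 3 | 11 |
| 1.0 | 1.4447 | 2.5269 | .3653 | .3848 | .266 | .58 | 48 | 3 | 14 |
| 1.1 | 1.4320 | 2.5333 | .3245 | .3647 | .275 | .58 | 49 | 2 | 16 |
| 1.2 | 1.4178 | 2.5405 | .2865 | .3440 | .284 | .58 | 45 | 2 | 19 |
| 1.3 | 1.4019 | 2.5486 | .2514 | .3229 | .293 | .58 | 37 | 1 | 23 |
| 1.4 | 1.3845 | 2.5577 | .2195 | .3019 | .302 | .58 | 24 | 1 | 27 |
| 1.5 | 1.3653 | 2.5678 | .1909 | .2809 | .313 | .57 | 58 | 2 | 14 |
| 1.6 | 1.3446 | 2.5789 | .1653 | .2604 | .322 | .57 | 45 | 1 | 18 |
| 1.7 | 1.3222 | 2.5911 | .1426 | .2403 | .331 | .57 | 32 | 1 | 22 |
| 1.8 | 1.2982 | 2.6044 | .1227 | .2209 | | | | | |

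Suppose that $q\ge q_i$. The function $V$ decreases with $q$. At $q=q_i$ it increases with $u$, because $\nu>u/(SC)$ there. So $V\le V_i$ and $n\ge n_i$. The expression
$$\frac{\chi\Phi}{an}=\frac{V^3}{\mu n}+\chi(n+1)-3V$$
increases with $V$ while $g\ge1$. It is therefore at most $V_i^3/(\mu_in)+\chi_i(n+1)-3V_i$.

Since $g\ge1$, we have $n\le V_i^2/\mu_i$, and hence $nn_i\le V_i^3/(\mu_i\chi_i)$. The last bound is thus no larger than its value $-\delta_1$ at $n=n_i$. This contradicts Step 1, so $q<q_i$.

*Step 5: a state of lower energy.* Let $q'=q_i'$ and $\lambda=1-q/q'>2/5$. Since $\delta_2>0$, we have $\sigma_0(q')>s$, so $M(q')=q'$.

Let $\mathcal T$ denote the second order Taylor polynomial at $q$, evaluated at $q'$. Global minimality together with $U''(q)=0$ requires $A(q')\le\mathcal TA$. However, (11) gives
$$\frac{M(q')^2-\mathcal T(M^2)}{aq'^2}=\frac u{SC}-2\nu\lambda+\lambda^2\Big(\frac{\nu^2}\omega+n\Big)\ge\lambda^2n-W\ge\delta_3>0,$$
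$$\frac{M(q')-\mathcal TM}{q'}=1-t-\frac{\lambda\nu}u+\frac{\lambda^2(\hat b\nu^2+\hat an)}{2(1-\lambda)}>0.$$
The last inequality follows from $\hat b\nu^2+\hat an\ge2\nu C/u^2\ge3\nu/u$ and $\lambda>2/5$. Hence $A(q')>\mathcal TA$ for every $H>0$, which is the required contradiction. ∎
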